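\documentclass{kluwer}
\usepackage{amsmath}

\begin{document}
\begin{article}
\begin{opening}
\title{THE SLOWEST DIRECTION OF EXPANSION IN BIANCHI TYPE I--VIII VISCOUS
FLUID MODELS WITH A VARIABLE COSMOLOGICAL TERM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runningtitle{THE SLOWEST DIRECTION OF EXPANSION}

\begin{abstract}
Non-tilted viscous fluid models of Bianchi types I--VIII with a variable
cosmological term are studied without any ansatz for the metric. We assume
only that $\rho\ge0$ and $p\le\gamma\rho$, that the viscosities obey $\xi\ge0$
and $\eta\ge\beta\theta$, and that the vacuum fraction $\Omega_\Lambda$ stays
above a number $\epsilon>0$ too small to force acceleration. Every comoving
length is shown to be at least a constant times $\ell^{\kappa}$, where $\ell$
is the mean scale factor. The exponent $\kappa(\gamma,\beta,\epsilon)$ is
explicit and is attained by an exact solution for all values of the
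parameters. For $\gamma=\beta=0$ it equals $\sqrt{3\epsilon}$. This determines
exactly how much vacuum energy can be sustained by a universe which expands
for ever in only two directions. Type I allows none. The largest fraction over
all the types and fluids considered is $(69-11\sqrt{33})/48\approx0.121$. It
is reached in a type VI$_h$ model with $H_1=0$ and a positive decreasing
$\Lambda$. A bound which needs no symmetry is also derived.
\end{abstract}
\end{opening}

\section{Introduction}

The supernova observations of Riess {\it et al.} (1998) and Perlmutter
{\it et al.} (1999) point to a positive vacuum energy, and its small size has
prompted many models in which $\Lambda$ decays with time (Overduin and
Cooperstock, 1998). The effect of vacuum energy on anisotropy is well
understood when it drives inflation. Wald (1983) proved that a constant
$\Lambda>0$ isotropizes the expanding models of Bianchi types I--VIII. Kitada
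and Maeda (1993) treated power-law inflation, and Maleknejad and
Sheikh-Jabbari (2012) bounded the shear of inflating models with a variable
$\Lambda$. A decaying $\Lambda$, however, need not produce inflation. Without
inflation, the late-time behaviour has been analysed type by type for fixed
matter laws (Hewitt and Wainwright, 1993; Wainwright and Ellis, 1997). There
are also pointwise bounds on the most negative expansion rate, used in proofs
of geodesic completeness (Rendall, 1995; Gunara, 2026). The bound which
follows from the Friedmann constraint guarantees expansion in every direction
only if $\Omega_\Lambda>3/4$.

Viscosity offers a second way of reducing anisotropy (Misner, 1968). Viscous
models of type I were studied by Belinskii and Khalatnikov (1975), Banerjee
{\it et al.} (1985), Saha (2004) and Kohli and Haslam (2013), and those of
types II, VIII and IX by Banerjee {\it et al.} (1990). For a varying vacuum
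energy, Belinch\'on (2009a,b) obtained self-similar models of types II, III
and VI$_0$, and Bruni {\it et al.} (2026) gave a phase-space analysis of
type I. These works deal with particular Bianchi types and, for the most part,
with particular laws for the viscosities or for $\Lambda$.

Pradhan and Pandey (2004), building on solutions of Bali and Jain, combined
the two effects in type I models which expand in only two directions. They
took the shear viscosity to be constant, proportional to the expansion, or
zero. In the last two cases they reported a positive decreasing cosmological
term, and they left the interpretation of the first case open. Their work
raises a general question: how slowly can one direction of a viscous universe
expand when vacuum energy is present? We answer it with the optimal exponent,
for all non-tilted models of types I--VIII and for arbitrary time dependence
of $\Lambda$ and of the viscosities. We know of no earlier optimal bound of
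this kind below the threshold of acceleration. In particular, the vacuum
fraction needed to make all three directions expand is about $0.121$ for stiff
matter, where that threshold is $2/3$. For dust any positive fraction
suffices, where the threshold is $1/3$.

Section 2 contains the field equations and the hypotheses. In section 3 we
solve the type I problem for arbitrary viscosities and construct the exact
models which turn out to be extremal. The main results, Theorems 1 and 2, are
derived in section 4. Homogeneity is dropped in section 5, and section 6
contains our conclusions.

\section{The Metric and Field Equations}

We consider the metric
\begin{equation}\label{metric}
ds^2=-dt^2+g_{ij}(t)\,\omega^i\omega^j,\qquad t_0\le t<t_1\le\infty ,
\end{equation}
where the $\omega^i$ are invariant one-forms of a group of Bianchi type
I--VIII. The exceptional type VI$_{-1/9}$ is included, and $g_{ij}$ need not
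be diagonal. In all these types the spatial scalar curvature satisfies
${}^3R\le0$ (Wald, 1983). The flow vector is $v=\partial_t$, with expansion
$\theta=3H$, shear $\sigma_{ij}$ and
$\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$. All functions are smooth. In
gravitational units the field equations are
\begin{equation}\label{einstein}
G_{\mu\nu}+\Lambda(t)g_{\mu\nu}
=8\pi\left[(\rho+p_e)v_\mu v_\nu+p_e g_{\mu\nu}-2\eta\sigma_{\mu\nu}\right],
\end{equation}
where $p_e=p-\xi\theta$, and $\xi$ and $\eta$ are the bulk and shear
viscosities. The sign is such that $\Lambda>0$ in de Sitter space. Equation
(\ref{einstein}) is equivalent to the momentum constraint
${}^3\nabla_j\sigma^j_i=0$ together with
\begin{gather}
\tfrac13\theta^2=8\pi\rho+\Lambda+\sigma^2-\tfrac12\,{}^3R,\label{gauss}\\
\dot\theta+\tfrac13\theta^2+2\sigma^2+4\pi(\rho+3p_e)-\Lambda=0,\label{ray}\\
\dot\sigma^i_j+(\theta+16\pi\eta)\sigma^i_j
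+{}^3R^i_j-\tfrac13\,{}^3R\,\delta^i_j=0 .\label{shear}
\end{gather}
The contracted Bianchi identity gives
\begin{equation}\label{energy}
8\pi\dot\rho+\dot\Lambda+8\pi(\rho+p_e)\theta=32\pi\eta\sigma^2 .
\end{equation}

Fix constants
\begin{equation}\label{range}
0\le\gamma\le1,\qquad \beta\ge0,\qquad
0<\epsilon<\frac{1+3\gamma}{3(1+\gamma)} .
\end{equation}
The upper limit on $\epsilon$ is the vacuum fraction at which a flat Friedmann
model with $p=\gamma\rho$ begins to accelerate. We call a solution
{\it admissible} if $\theta>0$ and
\begin{equation}\label{adm}
\rho\ge0,\quad p\le\gamma\rho,\quad \xi\ge0,\quad \eta\ge\beta\theta,\quad
\Omega_\Lambda\equiv\frac{\Lambda}{3H^2}\ge\epsilon
\end{equation}
on $[t_0,t_1)$. No other relation among these quantities is imposed. In
particular, $\beta=0$ allows every non-negative shear viscosity.

Define $\ell$ by $\dot\ell/\ell=H$ and $\ell(t_0)=1$. A prime denotes the
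derivative with respect to $\tau=\ln\ell$, and $q=-1-H'/H$ is the deceleration
parameter. If $H_1,H_2,H_3$ are the principal expansion rates, the normalized
variables (Wainwright and Ellis, 1997) are
\[
s_i=\frac{H_i}{H}-1,\quad
\Sigma^2=\frac{\sigma^2}{3H^2}=\frac16\sum_i s_i^2,\quad
k=-\frac{{}^3R}{6H^2},\quad
\Omega=\frac{8\pi\rho+\Lambda}{3H^2}.
\]
Equation (\ref{gauss}) and $\sum s_i=0$ give, for an admissible solution,
\begin{equation}\label{constraint}
\Omega+\Sigma^2+k=1,\qquad \epsilon\le\Omega\le1,\qquad |s_i|\le2\Sigma\le2 .
\end{equation}
We introduce the constants
\begin{equation}\label{constants}
\begin{gathered}
b=24\pi\beta,\qquad a=\tfrac12(1+3\gamma)(1+b),\\
Q=\tfrac12(1+3\gamma)-\tfrac32(1+\gamma)\epsilon,\qquad c=a-Q ,
\end{gathered}
\end{equation}
which satisfy $a\ge\frac12$, $0<Q<2$ and $c>0$. We also put
$Z=(1-\Omega)/(1+b)$, so that $\epsilon\le1-Z\le1$.

From (\ref{ray}) and (\ref{adm}) we obtain
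\begin{equation}\label{qbound}
\begin{split}
q&=2\Sigma^2+\frac{4\pi(\rho+3p_e)-\Lambda}{3H^2}\\
&\le2\Sigma^2+\tfrac12(1+3\gamma)\Omega-\tfrac32(1+\gamma)\Omega_\Lambda
\le2\Sigma^2+Q-aZ .
\end{split}
\end{equation}
The first inequality and (\ref{constraint}) show that $q\le2-\epsilon$. Hence
$\ell^3$ is an increasing convex function of $t$, and $\ell\to\infty$ if
$t_1=\infty$.

The first line of (\ref{qbound}) may be written as
$4\pi(\rho+p_e)/H^2=q-2\Sigma^2+\Omega$. Inserting this in (\ref{energy})
gives
\begin{equation}\label{identity}
(1-\Omega)'=2q(1-\Omega)-4\left(1+\frac{8\pi\eta}{H}\right)\Sigma^2 .
\end{equation}
Since $8\pi\eta/H\ge b$, it follows that
\begin{equation}\label{first}
Z'\le2qZ-4\Sigma^2 .
\end{equation}
By (\ref{qbound}) we may replace $2\Sigma^2$ here by $q-Q+aZ$, which leads to
\begin{equation}\label{second}
[\ln(1-Z)]'\ge2\left(q-a+\frac{c}{1-Z}\right).
\end{equation}

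\section{Solution of the Field Equations}

\subsection{CASE I: TYPE I WITH $H_1=0$ AND ARBITRARY VISCOSITIES}

Let $ds^2=-dt^2+dx^2+A_2^2dy^2+A_3^2dz^2$ with $\theta>0$, and put
$V=A_2A_3$. Here $\sigma^1_1=-\theta/3$. By (\ref{shear}), each of $\theta$,
$H_2$ and $H_3$ solves $\dot f+(\theta+16\pi\eta)f=0$. For any $\eta(t)$ the
general solution is therefore
\begin{equation}\label{typeI}
\dot V=M\exp\left(-16\pi\int_{t_0}^t\eta\,dt\right),\qquad
A_2\propto V^{\alpha},\quad A_3\propto V^{1-\alpha},
\end{equation}
with constants $M>0$ and $\alpha$. Equations (\ref{gauss}) and (\ref{ray})
give $\dot\theta+\theta^2=12\pi(\rho-p_e)+3\Lambda$, whence
\begin{equation}\label{sign}
\Lambda=-4\pi(\rho-p+\xi\theta)-\frac{16\pi}{3}\eta\theta,\qquad
q=2+\frac{48\pi\eta}{\theta}.
\end{equation}

Thus the vacuum energy of these models is never positive when $p\le\rho$ and
$\xi,\eta\ge0$. The positive sign reported by Pradhan and Pandey (2004)
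reflects their convention. Their Equation (9) is $8\pi\rho=H_2H_3+\Lambda$, so
their $\Lambda$ is the negative of the quantity inferred from supernovae.

Equation (\ref{typeI}) also settles the case which they left open. For
constant $\eta>0$ the volume increases at all times but tends to a finite
limit. Their time coordinate writes $e^{-16\pi\eta t}$ as a cosine, and the
first zero of that cosine is $t=\infty$. The apparent oscillations lie beyond
the end of the spacetime.

\subsection{CASE II: TYPE VI$_h$ WITH $\eta=\beta\theta$}

Choose $\alpha_1$ and $\alpha_2$ with $1<P<3$, where $P=1+\alpha_1+\alpha_2$.
Put $W=(1+16\pi\beta)P-1$ and consider
\begin{equation}\label{VI}
ds^2=-dt^2+t^{2\alpha_1}e^{2\mu_1z}dx^2+t^{2\alpha_2}e^{2\mu_2z}dy^2+t^2dz^2,
\end{equation}
where $t>0$ and
\[
\mu_1=-\nu(1-\alpha_2),\qquad \mu_2=\nu(1-\alpha_1),\qquad
\nu^2=\frac{W}{3-P}.
\]
The family includes type III ($\alpha_2=1$) and type VI$_0$
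($\alpha_1=\alpha_2$). The momentum constraint is
$\mu_1(\alpha_1-1)+\mu_2(\alpha_2-1)=0$, which holds. The spatial Ricci
eigenvalues $r_i$ are given by
\[
t^2r_{1}=-\mu_{1}(\mu_1+\mu_2),\quad t^2r_{2}=-\mu_{2}(\mu_1+\mu_2),\quad
t^2r_3=-\mu_1^2-\mu_2^2 .
\]
Since $\theta=P/t$, Equation (\ref{shear}) requires
$t^2(r_i-r_3)=W(1-\alpha_i)$ for $i=1,2$. This holds because
$\mu_2-\mu_1=\nu(3-P)$. The remaining equations (\ref{gauss}) and (\ref{ray})
determine $8\pi\rho+\Lambda$ and $\rho+p_e$. In these models
\begin{equation}\label{VIrel}
s_3=q=3/P-1 .
\end{equation}
Every traceless triple $(s_1,s_2,s_3)$ with $0<s_3<2$ occurs, for
$\alpha_i=(1+s_i)/(1+s_3)$.

The models with $H_1=0$ have $\alpha_1=0$ and $\alpha_2=m$, with $0<m<2$:
\begin{equation}\label{twodir}
ds^2=-dt^2+e^{-2\nu(1-m)z}dx^2+t^{2m}e^{2\nu z}dy^2+t^2dz^2 .
\end{equation}
For them $t^2\sigma^2=\frac13(1-m+m^2)$ and
$t^2\,{}^3R=-2\nu^2(1-m+m^2)$. Equations (\ref{gauss}) and (\ref{ray}) become
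\begin{align}
t^2(8\pi\rho+\Lambda)&=U\equiv
\frac{m(1-m^2)-16\pi\beta(1+m^3)}{2-m},\label{U}\\
8\pi t^2(\rho+p_e)&=Y\equiv
\frac{6m(1-m)-32\pi\beta(1+m^3)}{3(2-m)} .\label{Y}
\end{align}
We solve them with $p=\gamma\rho$.

\subsubsection{Model I: Solution for $\xi=0$}

Here $8\pi\rho=Y/[(1+\gamma)t^2]$ and
\begin{equation}\label{fraction}
\Lambda=\frac{\lambda(m)}{t^2},\qquad
\Omega_\Lambda=\frac{3\lambda(m)}{(1+m)^2},
\end{equation}
where $\lambda=U-Y/(1+\gamma)$, that is,
\begin{equation}\label{lambda}
\lambda(m)=\frac{3m(1-m)[(1+\gamma)m-1+\gamma]-16\pi\beta(1+3\gamma)(1+m^3)}
{3(1+\gamma)(2-m)} .
\end{equation}
If $\lambda>0$, then $m<1$ and $16\pi\beta(1+m^3)<\frac32m(1-m)$, so that
$Y>0$ and $\rho>0$. Conversely, $\lambda>0$ whenever
$(1-\gamma)/(1+\gamma)<m<1$ and $\beta$ is small enough. For example,
radiation with $m=\frac23$ and $\beta=0$ has $8\pi\rho=1/(4t^2)$ and
$\Lambda=1/(36t^2)$.

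\subsubsection{Model II: Solution for $\xi=\xi_0\rho^n$, $n\ge\frac12$}

Suppose that $\lambda>0$. With $w=8\pi\rho t^2$, Equation (\ref{Y}) reads
\[
(1+\gamma)w-Y=\chi w^n,\qquad \chi=(8\pi)^{1-n}(1+m)\,\xi_0\,t^{1-2n}.
\]
For small $\chi$ the implicit function theorem gives a smooth root
$w=Y/(1+\gamma)+O(\chi)$. By (\ref{U}), $t^2\Lambda=\lambda+O(\chi)$ and
$t^3\dot\Lambda=-2\lambda+O(\chi)$. Hence $\Lambda$ is positive and decreasing
for large $t$ if $n>\frac12$. The same holds for all $t$ if $n=\frac12$ and
$\xi_0$ is small.

\subsection{CASE III: TYPE II WITH $\eta=\beta\theta$}

For $0<\alpha<1$ put $P=1+2\alpha$, define $W$ as before, and take
\begin{equation}\label{II}
ds^2=-dt^2+t^{2\alpha}(dx+\nu y\,dz)^2+t^{1+\alpha}(dy^2+dz^2),
\end{equation}
now with $\nu^2=\frac12W(1-\alpha)$. The momentum constraint holds
identically, and $r_1=-r_2=-r_3=\nu^2/(2t^2)$. Equation (\ref{shear}) reduces
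to the stated value of $\nu^2$. The parameter $q=3/P-1$ ranges over $(0,2)$,
and
\begin{equation}\label{IIrel}
s_1=-\tfrac12q,\qquad s_2=s_3=\tfrac14q,\qquad 2\Sigma^2=\tfrac18q^2 .
\end{equation}

\medskip\noindent
{\bf Some Physical Aspects of the Models}:\\
The models (\ref{VI}) and (\ref{II}) are non-rotating and expand for ever with
constant $\sigma/\theta$. For $\beta=0$ the metrics are those of the perfect
fluid solutions of Collins (1971) and of Collins and Stewart (1971), with the
source split into matter and vacuum. Our concern is with their extremal
property. To describe it we define, for $q<a$,
\begin{equation}\label{F}
\zeta(q)=\frac{Q-q}{a-q}=1-\frac{c}{a-q},\qquad F(q)=q\,\zeta(q).
\end{equation}

Take $p=\gamma\rho$ and $\xi=0$ in either family. Then (\ref{gauss}) and
(\ref{ray}) fix $\rho$ and $\Lambda$ as multiples of $t^{-2}$, and
(\ref{identity}) gives $qZ=2\Sigma^2$. Suppose now that
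\begin{equation}\label{extremal}
0<q<Q,\qquad 2\Sigma^2=F(q).
\end{equation}
Then $Z=\zeta(q)$, so $2\Sigma^2+Q-aZ=q$. The first inequality in
(\ref{qbound}) is an equality for these models. Hence so is the second, which
means that $\Omega_\Lambda=\epsilon$. Moreover
\[
\frac{4\pi(1+3\gamma)\rho}{3H^2}=q\,[1-\zeta(q)]+\epsilon>0 .
\]
Every such model satisfying (\ref{extremal}) is therefore admissible.

\section{The Slowest Direction in a General Model}

The function $\zeta$ is decreasing, and $F'=1-ac/(a-q)^2$. Thus $F$ is
strictly concave, with its maximum at $q_*=a-\sqrt{ac}$, where
\begin{equation}\label{qstar}
q_*=a\,\zeta(q_*),\qquad F(q_*)=q_*^2/a=(\sqrt a-\sqrt c\,)^2 .
\end{equation}
The ratio $q/\zeta(q)$ increases from $0$ to $\infty$ on $[0,Q)$. Let $q_2$ be
the point at which it equals $8$. Then $F(q_2)=q_2^2/8$, and $q_*<q_2$ if
$a<8$. Define
\begin{align}
d_1&=\max\left\{\tfrac12\left(q+\sqrt{6F(q)-3q^2}\right):\
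0\le q\le Q,\ q^2\le2F(q)\right\},\label{d1}\\
d_2&=\tfrac12q_2=\tfrac14\left(a+8-\sqrt{(a+8)^2-32Q}\right),\label{d2}\\
d&=\max(d_1,d_2),\qquad \kappa=1-d .\label{kappa}
\end{align}
We shall show that every admissible model satisfies
\begin{equation}\label{goal}
\int_0^\tau s_i\,d\tau\ge-\tau d-O(1),\qquad i=1,2,3 ,
\end{equation}
with the labelling of the $s_i$ fixed below. All implied constants depend only
on $\gamma$, $\beta$, $\epsilon$ and the data at $t_0$.

\subsection{THE SPATIAL GEOMETRY}

We use the two classes and the curvature formulae of Ellis and MacCallum
(1969).

In class A (types I, II, VI$_0$, VII$_0$, VIII) the momentum constraint makes
the shear commute with the symmetric matrix of structure constants. At $t_0$
there is therefore an orthogonal invariant frame in which both are diagonal.
For given $\theta(t)$ and $\eta(t)$, Equation (\ref{shear}) and
$\dot g_{ij}=2\sigma_{ij}+2Hg_{ij}$ form a system of ordinary differential
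equations which preserves diagonal data. By uniqueness the spatial metric is
$\sum A_i^2(\omega^i)^2$ at all times. We set $H_i=\dot A_i/A_i$. Then
\begin{equation}\label{ricci}
r_1=\tfrac12\left[N_1^2-(N_2-N_3)^2\right],\qquad
N_1=\frac{e_1A_1}{A_2A_3},
\end{equation}
and cyclically. For the five types in the order listed, $(e_1,e_2,e_3)$ is
$(0,0,0)$, $(1,0,0)$, $(-1,1,0)$, $(1,1,0)$ and $(-1,1,1)$. Equation
(\ref{shear}) becomes
\begin{equation}\label{si}
s_i'=-Ds_i-\frac{r_i-{}^3R/3}{H^2},\qquad
D=2-q+\frac{16\pi\eta}{H}\ge\epsilon+2b .
\end{equation}
In types I and II this reads
\begin{equation}\label{sII}
s_1'=-Ds_1-8k,\qquad s_{2}'=-Ds_{2}+4k,\qquad s_{3}'=-Ds_{3}+4k .
\end{equation}

In class B (all other types) the principal directions may rotate. We order the
rates as $H_1\le H_2\le H_3$ and define $A_i=\exp\int_{t_0}^tH_i\,dt$. Half
the trace of the structure constants is a non-zero, time-independent one-form
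$\psi$, and $-{}^3R\ge6|\psi|^2$. Hence $|\psi|\le H$ by (\ref{constraint}).
Also $d\ln|\psi|/dt\ge-H_3$, so that
\begin{equation}\label{classB}
HA_3\ge|\psi|A_3\ge|\psi|(t_0)>0 .
\end{equation}

In both classes the length $L$ of any comoving curve satisfies
\begin{equation}\label{length}
\frac{L(t)}{L(t_0)}\ge\min_i\frac{A_i(t)}{A_i(t_0)}
=\ell\,\min_i\exp\int_0^\tau s_i\,d\tau .
\end{equation}

\subsection{THE AVERAGED EQUATIONS}

Fix a final time $\tau_f$ and put $\delta=\min(d^2/4,\,\epsilon d/8)$. In
types I and II let $T$ be the last time in $[0,\tau_f]$ at which $k\ge\delta$.
In the other types let $T$ be the last time in $[0,\tau_f]$ at which
$1-\Omega\ge\delta$. If there is no such time, put $T=0$.

On $(T,\tau_f]$, Equations (\ref{sII}) give in types I and II
\[
s_i\ge-2e^{-\epsilon(\tau-T)}-8\delta/\epsilon\ge-2e^{-\epsilon(\tau-T)}-d .
\]
In the other types $|s_i|\le2\sqrt\delta\le d$ there. In either case the
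integral of $s_i$ over $[T,\tau_f]$ is at least $-(\tau_f-T)d-2/\epsilon$.

Let a bar denote the mean over $[0,T]$. To prove (\ref{goal}) it remains to
show that
\begin{equation}\label{goal2}
\bar s_i\ge-d-O(1/T).
\end{equation}
Since $|s_i|\le2$, we may suppose that $T$ exceeds any fixed constant. This
disposes of type I, where $T=0$. In all the remaining types
$1-\Omega(T)\ge\delta$.

By (\ref{first}), if $Z$ vanishes once it vanishes thereafter. Hence $Z>0$ on
$[0,T]$, and $Z(T)/Z(0)\ge\delta$. Dividing (\ref{first}) by $Z$ and
integrating, we find
\begin{equation}\label{qhat}
0\le2\,\overline{\Sigma^2/Z}\le\hat q,\qquad
\hat q\equiv\bar q+\frac{1}{2T}\ln\frac1\delta .
\end{equation}
The Cauchy--Schwarz inequality gives
$\bar s_i^{\,2}\le\bar Z\;\overline{s_i^2/Z}$, and therefore
\begin{equation}\label{av1}
\tfrac13\sum_i\bar s_i^{\,2}\le\hat q\,\bar Z .
\end{equation}

Next we integrate (\ref{second}), using $\epsilon\le1-Z\le1$ and the convexity
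of $1/(1-Z)$. The result is
\[
\frac{c}{1-\bar Z}\le a-\hat q+\Delta,\qquad
\Delta=\frac1{2T}\ln\frac1{\epsilon\delta}.
\]
Thus $\hat q-\Delta\le Q$ and $\bar Z\le\zeta(\hat q-\Delta)$. For large $T$
we have $\hat q\le Q+c/2<a$, and $\zeta'$ is bounded on $(-\infty,Q+c/2]$.
Together with (\ref{av1}) this yields
\begin{equation}\label{av2}
\bar Z\le\zeta(\hat q)+O(1/T),\qquad
\tfrac13\sum_i\bar s_i^{\,2}\le F(\hat q)+O(1/T).
\end{equation}
These inequalities are common to all types. The optimal exponent requires one
more relation, which comes from the curvature.

\subsection{CASE I: CLASS B AND TYPES VI$_0$ AND VIII}

In types VI$_0$ and VIII, Equation (\ref{ricci}) gives
\[
12kH^2=(N_1+N_2-N_3)^2-4N_1N_2\ge4/A_3^2 .
\]
Since $k\le1$, the product $HA_3$ has a positive lower bound. By
(\ref{classB}) the same is true in class B. Now $(\ln HA_3)'=s_3-q$, so that
\begin{equation}\label{av3}
\bar s_3\ge\hat q-O(1/T).
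\end{equation}

Let $\mathcal C$ be the set of points $(s_1,s_2,s_3,q)$ with $\sum s_i=0$ and
$0\le q<a$ which satisfy
\begin{equation}\label{convex}
\tfrac13\sum_i s_i^2\le F(q),\qquad s_3\ge q .
\end{equation}
It is convex because $F$ is concave, and compact because $F\ge0$ forces
$q\le Q$. We claim that the maximum of $-s_1$ on $\mathcal C$ is $d_1$.

Suppose that $s_3>q$ at a maximizing point. That point is then a local, and by
convexity a global, maximum for the problem without the condition $s_3\ge q$.
In that problem $-s_1\le\sqrt{2F(q)}$, and the only maximizing point has
$q=q_*$ and
\[
s_2=s_3=\sqrt{F(q_*)/2}=q_*/\sqrt{2a}\le q_* ,
\]
since $a\ge\frac12$. This contradicts $s_3>q$. Hence $s_3=q$ at the maximum.
Writing $s_{1,2}=-q/2\mp u$, the first inequality in (\ref{convex}) becomes
$4u^2\le6F(q)-3q^2$, which proves the claim. By symmetry $s_2\ge-d_1$ on
$\mathcal C$ as well, while $s_3\ge0$.

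Choose a small $\tilde q>0$. Because $F'(0)=Q/a>0$, the point
$(-\tilde q,-\tilde q,2\tilde q,\tilde q)$ satisfies both inequalities
(\ref{convex}) strictly. By (\ref{av2}) and (\ref{av3}), the point
$(\bar s_1,\bar s_2,\bar s_3,\hat q)$ violates them by at most $O(1/T)$. A
convex combination of the two points, with a suitable weight $O(1/T)$ on the
first, therefore lies in $\mathcal C$. It follows that
$\bar s_i\ge-d_1-O(1/T)$, which gives (\ref{goal2}). Only (\ref{av2}) and
(\ref{av3}) were used in this argument.

\subsection{CASE II: TYPE II}

By (\ref{sII}), $s_2$ and $s_3$ are at least $-2e^{-\epsilon\tau}$, so only
$s_1$ needs attention. From $k=N_1^2/(12H^2)$ we obtain $(\ln k)'=2q+4s_1$.
Since $\delta\le k(T)\le1$,
\[
\bar s_1=-\tfrac12\hat q+O(1/T).
\]
As $\frac12\bar s_1^{\,2}\le\frac13\sum\bar s_i^{\,2}$, Equation (\ref{av2})
gives $F(\hat q)-\hat q^2/8\ge-O(1/T)$. The function $F(q)-q^2/8$ is strictly
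concave and vanishes at $0$ and $q_2$. It lies below its tangent at $q_2$,
whose slope is negative. Hence $\hat q\le q_2+O(1/T)$, and
$\bar s_1\ge-d_2-O(1/T)$.

\subsection{CASE III: TYPE VII$_0$}

Equations (\ref{ricci}) and (\ref{si}) now give
\begin{equation}\label{VII}
12k\,(HA_3)^2=\left(\frac{A_1}{A_2}-\frac{A_2}{A_1}\right)^2,\qquad
s_3'=-Ds_3+4k .
\end{equation}
If $A_1/A_2$ lies outside $[\frac12,2]$ at time $T$, then $(HA_3)^2\ge3/16$ at
that time. So (\ref{av3}) holds, and the argument of section 4.3 applies. It
also applies if $\bar s_3\ge\hat q$.

We may therefore assume that $\frac12\le A_1/A_2\le2$ at time $T$ and that
$\bar s_3<\hat q$. Both $\bar s_1$ and $\bar s_2$ then equal
$-\frac12\bar s_3+O(1/T)$, and $s_3\ge-2e^{-\epsilon\tau}$ by (\ref{VII}).
Thus it suffices to prove
\begin{equation}\label{goal3}
\bar s_3\le q_2+O(1/T).
\end{equation}
This is immediate if $\hat q\le q_2$, so let $\hat q>q_2$.

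If $b<1$, then $a<4$ and $q_*<q_2<\hat q$. Hence $F(\hat q)\le F(q_2)$, and
(\ref{av2}) gives
\[
\bar s_3^{\,2}\le2F(q_2)+O(1/T)=\tfrac14q_2^2+O(1/T),
\]
which implies (\ref{goal3}).

If $b\ge1$, let $f$ solve $f'=-2bf+4k$ with $f(0)=2$. Then $f\ge0$ and
$(f-s_3)'=-D(f-s_3)+(D-2b)f$, so that $s_3\le f$. Averaging the equation for
$f$ and using $k\le(1+b)Z$, we obtain
\[
\bar s_3\le\bar f\le\frac{2(1+b)}{b}\bar Z+\frac1{bT}
\le4\zeta(q_2)+O(1/T)=\tfrac12q_2+O(1/T).
\]
This again implies (\ref{goal3}), and the proof of (\ref{goal}) is complete.

\subsection{THE OPTIMAL EXPONENT AND ITS CONSEQUENCES}

The maximum in (\ref{d1}) is positive, so it is attained at some $q>0$. There
$F(q)\ge q^2/2>0$, and hence $q<Q$. The corresponding triple has $s_3=q$,
$s_1=-d_1$ and $2\Sigma^2=F(q)$. By (\ref{VIrel}) and (\ref{extremal}) it is
realized by an admissible model (\ref{VI}). By (\ref{IIrel}), the model
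(\ref{II}) with $q=q_2$ also satisfies (\ref{extremal}), and it has
$s_1=-d_2$. In both models a segment of an $x$-line has length proportional to
$\ell^{1+s_1}$. Combining this with (\ref{goal}) and (\ref{length}), we arrive
at the main result.

\medskip\noindent
{\bf Theorem 1.} {\it Let $\gamma,\beta,\epsilon$ satisfy (\ref{range}), and
let $\kappa$ be given by (\ref{d1})--(\ref{kappa}). In every admissible model
of Bianchi type I--VIII, the length of every comoving curve satisfies
\[
L(t)\ge C\,L(t_0)\,\ell(t)^{\kappa},\qquad t_0\le t<t_1 ,
\]
where $C>0$ depends only on $\gamma,\beta,\epsilon$ and the data at $t_0$. The
exponent is optimal for all values of the parameters: there is an admissible
model of the form (\ref{VI}) or (\ref{II}), with $t_1=\infty$, which contains
a comoving curve with $L(t)=L(t_0)\,\ell(t)^\kappa$.}
\medskip

We now return to expansion in two directions. With $\lambda$ as in
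(\ref{lambda}), define
\begin{equation}\label{estar}
\epsilon_*(\gamma,\beta)=\max_{0\le m\le1}\frac{3\lambda(m)}{(1+m)^2}.
\end{equation}
If $0<\epsilon\le\epsilon_*$, the maximum is attained in $(0,1)$, and the
corresponding Model I of section 3.2 is admissible.

Conversely, suppose that some comoving length fails to tend to infinity in an
admissible model with $t_1=\infty$. Theorem 1 gives $\kappa\le0$. Since
$d_2<Q/2<1$, we must have $d_1\ge1$. The expression maximized in (\ref{d1}) is
continuous on an interval and vanishes at $q=0$, so it equals $1$ at some
$q\in(0,Q)$. The associated model (\ref{VI}) satisfies (\ref{extremal}) and
has $s_1=-1$. It is therefore a Model I with $\Omega_\Lambda=\epsilon$. As
$\lambda>0$ forces $m<1$, we conclude that $\epsilon\le\epsilon_*$.

Finally, for $0\le m\le1$, Equation (\ref{lambda}) gives
\[
\frac{3\lambda(m)}{(1+m)^2}\le\frac{3m^2(1-m)}{(2-m)(1+m)^2},
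\]
with equality for $\gamma=1$, $\beta=0$. The right side is largest where
$m^2-7m+4=0$, that is, at $m=(7-\sqrt{33})/2$. Its value there is
$(69-11\sqrt{33})/48$. We have proved the following.

\medskip\noindent
{\bf Theorem 2.} {\it For $\gamma,\beta,\epsilon$ as in (\ref{range}), the
following statements are equivalent.

(i) Some admissible model of type I--VIII with $t_1=\infty$ contains a
comoving curve whose length does not tend to infinity.

(ii) Some model (\ref{twodir}), with $H_1\equiv0$ and
$\Lambda=\lambda/t^2>0$, is admissible.

(iii) $\epsilon\le\epsilon_*(\gamma,\beta)$.

\noindent Moreover
\[
\epsilon_*(\gamma,\beta)\le\epsilon_*(1,0)=\frac{69-11\sqrt{33}}{48}.
\]}

\noindent
{\bf Some Physical Aspects of the Models}:\\
Consider an ever-expanding model (\ref{metric}) with $\rho\ge0$, $p\le\rho$
and non-negative viscosities. If
$\liminf_{t\to\infty}\Omega_\Lambda>(69-11\sqrt{33})/48$, then all comoving
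lengths tend to infinity, and no smaller constant has this property.

Equation (\ref{lambda}) shows the separate roles of pressure and viscosity. A
vacuum fraction bounded away from zero is compatible with a static direction
if and only if
\[
16\pi\beta<\max_{0\le m\le1}
\frac{3m(1-m)[(1+\gamma)m-1+\gamma]}{(1+3\gamma)(1+m^3)} .
\]
The right side vanishes for $\gamma=0$. Thus positive pressure is necessary,
and a large enough shear viscosity rules out such models for every equation of
state considered here.

\section{The Bound in Absence of Symmetry}

Let now $ds^2=-dt^2+g_{ij}(t,x)dx^idx^j$ with $v=\partial_t$, so that the flow
is geodesic and irrotational. Equations (\ref{gauss}), (\ref{ray}) and
(\ref{energy}) still hold along each flow line. Suppose that $\theta>0$,
(\ref{adm}) and ${}^3R\le0$ hold along one such line, and define $\ell$ and
$\tau$ on it as before. This use of the sign of ${}^3R$ follows the treatment
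of constant $\Lambda$ by Jensen and Stein-Schabes (1987).

The inequalities (\ref{qbound}) and (\ref{first}) remain valid. Eliminating
$q$ between them, and writing $u=1-Z$, we find
\begin{equation}\label{local}
(\ln u)'\ge4\Sigma^2-2\left(a+c-au-\frac cu\right)\ge4\Sigma^2-d_0^2,
\end{equation}
where $d_0=\sqrt2\,(\sqrt a-\sqrt c\,)$. Since $\epsilon\le u\le1$, this gives
\[
\int_0^\tau4\Sigma^2d\tau\le d_0^2\tau+\ln(1/\epsilon).
\]
A comoving vector $X$ obeys $(\ln|X|)'\ge1-2\Sigma$, and
$2\Sigma\le(4\Sigma^2+d_0^2)/(2d_0)$. Integration yields the last result.

\medskip\noindent
{\bf Theorem 3.} {\it Along such a flow line every comoving vector satisfies}
\[
|X|(t)\ge\epsilon^{1/(2d_0)}\,\ell(t)^{1-d_0}\,|X|(t_0).
\]

\noindent
{\bf Some Physical Aspects of the Models}:\\
Applied to the extremal models of Theorem 1, this shows that
$\kappa\ge1-d_0$. In particular $\kappa\to1$ as $\epsilon$ approaches the
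threshold of acceleration.

For $\gamma=\beta=0$ we have $1-d_0=\sqrt{3\epsilon}$. The type III dust model
(\ref{VI}) with $\alpha_2=1$ and $0<\alpha_1=\alpha<1$ has
\[
8\pi\rho=\frac{2\alpha}{t^2},\qquad \Lambda=\frac{\alpha^2}{t^2},\qquad
\frac{H_1}{H}=\frac{3\alpha}{2+\alpha}=\sqrt{3\Omega_\Lambda}.
\]
Hence $\kappa=\sqrt{3\epsilon}$ for $0<\epsilon<\frac13$, and in this case the
exponent of Theorem 3 is optimal too.

Both entries in (\ref{kappa}) are needed. By section 4.3, the value
$-s_1=d_0=\sqrt{2F(q_*)}$ is reached only for $q=q_*$ and
$s_2=s_3=q_*/\sqrt{2a}$. Comparison with (\ref{VIrel}) and (\ref{IIrel}) gives
$d_1=d_0>d_2$ when $a=\frac12$, and $d_2=d_0>d_1$ when $a=8$. Shear viscosity
can thus change the Bianchi type of the extremal universe.

\section{Conclusions}

We have found the least possible growth exponent of comoving lengths in
non-tilted viscous models of Bianchi types I--VIII with a variable
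cosmological term. The bound needs no special form of the metric and no law
for $\Lambda$, $\xi$ or $\eta$ beyond the inequalities (\ref{adm}). Although
these quantities may vary arbitrarily, the extreme exponent is always realized
by a self-similar model with $\eta=\beta\theta$ and $\Lambda\propto t^{-2}$.

This decides when the situation sought by Pradhan and Pandey (2004), expansion
in two directions with a positive decreasing $\Lambda$, can persist with a
vacuum fraction bounded away from zero. It cannot occur in type I for any
non-negative viscosities. It does occur in type VI$_h$, up to the vacuum
fraction (\ref{estar}), and no model of types I--VIII sustains a larger one.
The limit is at most about $0.121$, far below the value near $0.7$ inferred
from supernovae.

Some restriction on the spatial curvature is essential, since the Nariai
solution has $\Omega_\Lambda\ge3$ and two static directions. Type IX and
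tilted fluids have not been treated here.

\end{article}
\end{document}
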